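\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[$S$-duality for orientifold quivers]{$S$-duality of the Macdonald index\\ for orientifold quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Uranga's $S$-dual orientifold quiver gauge theories have equal Macdonald indices, for all ranks, all lengths of the quiver and all flavour fugacities. This is a transformation between two chains of basic hypergeometric integrals, one containing a symplectic and the other an orthogonal group. We first prove the duality for another limit of the superconformal index, using a formula for orthogonal averages of Macdonald polynomials. We then show that the two limits are related by inverting the base $q$. We do not prove the corresponding elliptic identity.
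\end{abstract}

\maketitle

\section{Introduction}

The superconformal index of a four-dimensional gauge theory is an elliptic hypergeometric integral \cite{do}, so every duality between such theories predicts an integral transformation. A classical example is the $S$-duality between the $\mathcal N=4$ theories with gauge groups $\Symp(2n)$ and $\SO(2n+1)$. Uranga's brane constructions \cite{u} place it at the start of an infinite series of $\mathcal N=2$ dualities. They relate a quiver with gauge group
$$\Symp(2n)\times\SU(2n+2)\times\dots\times\SU(2r),$$
with a symmetric tensor at the last node, to a quiver with gauge group
$$\SU(2n+1)\times\dots\times\SU(2r-1)\times\SO(2r+1),$$
with an antisymmetric tensor at the first node. The $\mathcal N=4$ duality is the case $r=n$.

For $r=n$, the index identity was formulated by Gadde et al.\ \cite{gprr} and studied by Spiridonov and Vartanov \cite{sv}. Its flavoured Schur limit was recently proved for all $n$ by Huang, Ren and Wang \cite{hrw}, who credit the unflavoured case to Kulanthaivelu. For $r>n$, the only results on the index known to us are comparisons of the first terms of series expansions at small rank, due to Amariti et al.\ \cite{afrs,ar}.

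In this paper we prove the identity in the Macdonald limit \cite{grry2}, for all $n$ and $r$ and with all flavour fugacities. This includes the Schur and Hall--Littlewood limits. Along the way we prove it in a second limit, where we expand both sides as the same series. In both limits one elliptic nome tends to zero. Our methods do not give the identity for two general nomes.

Let us indicate how the two limits are related, in notation explained in \S\ref{ns}. They have the form
$$\cN=\int_G\frac1{(R)}\cdot\frac{(tR)}{(t\g)},\qquad
\cM=\int_G\frac1{(R)}\cdot\frac{(\tau\g)}{(\tau R^*)},$$
where $\cM$ is the Macdonald index. If $\tau=qt$, the second factors are power series in $t$ that are interchanged by inverting $q$ and all variables other than $t$. Hence, if the normalized moments of the weight $1/(R)$ are rational functions that respect this inversion, then $\cN$ determines $\cM$. This is useful because $\cN$, unlike $\cM$, can be computed directly with Macdonald polynomials. (For the $\mathcal N=4$ theory of type $A$, such a computation appears in \cite{h}.)

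The results are stated in \S\ref{ms}. In \S\ref{os} we determine how certain orthogonal averages of Macdonald polynomials depend on the rank, using Rains's virtual Koornwinder integral \cite{r}. This gives the duality for $\cN$ in \S\ref{fs}. The inversion property of the moments is proved in \S\ref{is}. It applies directly to the orthogonal quiver. To reach the symplectic one, in \S\ref{ps} we must reverse a chain of unitary integrals. For this we use a transformation conjectured in \cite{grry1} and proved by Rains and Rosengren \cite{rr}, which expresses the commutativity of $Q$-operators for the Ruijsenaars model.

\section{Notation}\label{ns}

We always assume $|q|<1$ and write $(z)=\prod_{j\geq0}(1-zq^j)$ and $(z)_k=(z)/(zq^k)$. A sign $\pm$ in an exponent means that both signs occur. We identify a representation $R$ with the multiset of its weights, viewed as monomials, and write $(zR)=\prod_{y\in R}(zy)$. A star denotes inversion of $q$ and of all variables except $t$. In particular, $R^*$ is the dual of $R$.

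For a compact group $G$, let $\g$ be the adjoint representation, including its zero weights, and let
$$\int_Gf=\frac{(q)^{\operatorname{rk}G}}{|W|}\oint f(x)\prod_{\alpha}(x^\alpha)\,|dx|.$$
Here $W$ is the Weyl group, $\alpha$ runs over the roots and $|dx|$ is normalized Haar measure on a maximal torus. For symmetric functions of $m$ variables we also write $\int_Xf=\int_{\SU(m)}f(X^{1/m}x)$, which is an integral over a torus where $x_1\dotsm x_m=X$.

Let $P_\lambda=P_\lambda(\,\cdot\,;q,t)$ be the Macdonald polynomials, let $\kappa^2=(\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots)$, and put
$$\gamma(k,j)=\frac{(q^{k+1}t^{j-1})}{(q^kt^j)},\qquad \gamma_0=\gamma(0,1).$$
We need the Cauchy identity, the norm evaluation and a Littlewood identity \cite[Ch.~VI]{m}:
\begin{gather}
\prod_{i,j}\frac{(tx_iy_j)}{(x_iy_j)}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\label{cau}\\
\int_{\SU(m)}\frac{P_\lambda(x)P_\lambda(x^{-1})}{(t\g)}=\frac1{\gamma_0b_\lambda}\prod_{i=1}^m\gamma(\lambda_i,m+1-i),\label{nor}\\
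\prod_{i<j}\frac{(tx_ix_j)}{(x_ix_j)}=\sum_\kappa\beta_\kappa P_{\kappa^2}(x).\label{lit}
\end{gather}
On $\SU(m)$, $P_\lambda$ and $P_\mu$ are equal if $\lambda-\mu\in\mathbb Z(1^m)$ and orthogonal otherwise. If $\kappa_{n+1}=0$, then
\begin{equation}\label{bet}
\beta_\kappa=\frac{\prod_{1\leq i<k\leq n+1}\gamma(\kappa_i-\kappa_k,2k-2i-1)}{\gamma_0^n\prod_{1\leq i<k\leq n}\gamma(\kappa_i-\kappa_k,2k-2i+1)}.
\end{equation}
For both $\Symp(2n)$ and $\SO(2n+1)$ we have the constant term evaluation \cite{g1}
\begin{equation}\label{ct}\int_G\frac1{(t\g)}=\prod_{i=1}^n\gamma(0,2i).\end{equation}
By a theorem of Rains and Vazirani \cite{rv}, for $\ell(\lambda)\leq 2n$,
\begin{equation}\label{rv}
b_\lambda\int_{\Symp(2n)}\frac{P_\lambda(x^\pm)}{(t\g)}=
\begin{cases}\beta_\kappa\prod_{i=1}^n\gamma(\kappa_i,2n+2-2i),&\lambda=\kappa^2,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Finally, we define coefficients $s_\lambda$, independent of the number of variables, by
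\begin{equation}\label{sym}\prod_{i\leq j}\frac{(tx_ix_j)}{(x_ix_j)}=\sum_\lambda s_\lambda b_\lambda P_\lambda(x).\end{equation}

\section{Orientifold quivers and their indices}\label{ms}

The index of an $\mathcal N=2$ theory with gauge group $G$ and hypermultiplets in $R$ is
$$\frac{\big((p;p)_\infty(q;q)_\infty\big)^{\operatorname{rk}G}}{|W|}\oint\frac{\Gamma(t\g)\,\Gamma(R)}{\Gamma(tR)\prod_\alpha\Gamma(x^\alpha)}\,|dx|,\qquad
\Gamma(z)=\prod_{j,k\geq0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},$$
where the flavour fugacities are included in the weights of $R$. If $p\to0$ with $t$ fixed, or with $\tau=pq/t$ fixed, it tends to
$$\cN=\int_G\frac{(tR)}{(t\g)(R)}\qquad\text{or}\qquad\cM=\int_G\frac{(\tau\g)}{(R)(\tau R^*)},$$
respectively. The Schur and Hall--Littlewood indices are the cases $\tau=q$ and $q=0$ of $\cM$.

Let $0\leq n\leq r$. The symplectic quiver is given by
\begin{align*}
G^C&=\Symp(2n)\times\SU(2n+2)\times\dots\times\SU(2r),\\
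R^C&=\sum_{j=n}^{r-1}u_j\,V_j\otimes V_{j+1}^*+u_r\,S^2V_r^*,
\end{align*}
where $V_j$ is the defining representation of dimension $2j$. The orthogonal quiver is
\begin{align*}
G^B&=\SU(2n+1)\times\dots\times\SU(2r-1)\times\SO(2r+1),\\
R^B&=v_n\,\Lambda^2V_n+\sum_{j=n+1}^rv_j\,V_{j-1}\otimes V_j^*,
\end{align*}
where now $\dim V_j=2j+1$. We relate the two sets of fugacities by
\begin{equation}\label{w}
u_r^{r+1-i}\prod_{j=\max(n,i-1)}^{r-1}u_j^{2i-2}=v_n^{\max(n+1-i,0)}\prod_{j=\max(n+1,i)}^rv_j^{2i-1},\qquad1\leq i\leq r,
\end{equation}
and denote the common value by $w_i$. On either side, the only constraint on the $w_i$ is that those with $i\leq n+1$ form a geometric progression. For instance, for $\Symp(2)\times\SU(4)$ and $\SU(3)\times\SO(5)$ the relations are $u_2^2=v_1v_2$ and $u_1^2u_2=v_2^3$.

\begin{theorem}\label{mt}
Assume \eqref{w} and that $|\tau|<|u_j|,|v_j|<1$ for all $j$. Then $\cM^C=\cM^B$.
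\end{theorem}

To state the result for $\cN$, we attach to integers $\nu_0\geq\nu_1\geq\dotsb$ the quantities
\begin{gather*}
\gamma^0_{ik}=\gamma(\nu_i-\nu_k,2k-2i),\qquad\gamma^{\pm}_{ik}=\gamma(\nu_i-\nu_k,2k-2i\pm1),\\
\Phi_n(\nu)=\prod_{1\leq i<k\leq n}\frac1{\gamma^0_{ik}\gamma^+_{ik}}.
\end{gather*}

\begin{theorem}\label{nt}
Assume \eqref{w} and that $|t|,|u_j|,|v_j|<1$. Then $\cN^C=\cN^B$. For $r>n$, both sides equal
\begin{equation}\label{ser}
\gamma_0^{-r}\sum_{\nu_0\geq\dots\geq\nu_r=0}s_{\kappa^2}\,\Phi_n(\nu)\prod_{0\leq i<k\leq r}\gamma^-_{ik}\gamma^0_{ik}\prod_{i=1}^rw_i^{\nu_{i-1}-\nu_i},
\end{equation}
where $\kappa_i=\nu_0-\nu_{r+1-i}$.
\end{theorem}

If $r=n$, then $R=u_n\g$ on both sides, and $\cM$ is $\cN$ with $t=\tau/u_n$. For $r>n$ there is no such relation between the two theorems.

\section{Orthogonal averages of Macdonald polynomials}\label{os}

We have no product formula for $s_\lambda$. However, the following analogue of \eqref{rv} holds.

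\begin{proposition}\label{op}
If $\ell(\kappa)\leq n$, then
$$\int_{\SO(2n+1)}\frac{P_{\kappa^2}(x^\pm,1)}{(t\g)}=s_{\kappa^2}\prod_{i=1}^n\gamma(\kappa_i,2n+2-2i).$$
\end{proposition}

In the proof we take $q$ and $t$ generic and use plethystic notation. For a symmetric function $f$, let $K_n(f)$ be the normalized integral of $f(x_1^\pm,\dots,x_n^\pm)$ against the Koornwinder density
$$\prod_{i<j}\frac{(x_i^\pm x_j^\pm)}{(tx_i^\pm x_j^\pm)}\prod_i\frac{(x_i^{\pm2})}{(ax_i^\pm)(bx_i^\pm)(cx_i^\pm)(dx_i^\pm)}.$$
The density in Proposition \ref{op} corresponds to
\begin{equation}\label{bp}\{a,b,c,d\}=\{t,-1,q^{1/2},-q^{1/2}\}.\end{equation}
Write $C_\lambda(z)=\prod_{(i,j)\in\lambda}(1-zq^{j-1}t^{1-i})$. We use the following facts, all found in \cite{r}.
\begin{enumerate}
\item[(i)] Okounkov's interpolation polynomial $\bar P_\lambda(x;a)$ equals $P_\lambda(x^\pm)$ plus a combination of the $P_\mu(x^\pm)$, $\mu\subsetneq\lambda$, and is a Laurent polynomial in $a$. At $x_i=aq^{\mu_i}t^{n-i}$ it vanishes unless $\lambda\subseteq\mu$, and it is non-zero when $\mu=\lambda$.
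\item[(ii)] With $T=t^n$ and $k_\lambda$ depending only on $q$ and $t$,
\begin{equation}\label{kad}
K_n(\bar P_\lambda)=\frac{k_\lambda}{(aT)^{|\lambda|}}\,\frac{C_\lambda(T)C_\lambda(Tab/t)C_\lambda(Tac/t)C_\lambda(Tad/t)}{C_\lambda(T^2abcd/t^2)}.
\end{equation}
\item[(iii)] The limit $K_\infty=\lim_{n\to\infty}K_n$ exists and satisfies
$$\sum_\lambda K_\infty(P_\lambda)b_\lambda P_\lambda(y)=\prod_{i<j}\frac{(ty_iy_j)}{(y_iy_j)}\prod_i\frac{(ty_i^2)}{(ay_i)(by_i)(cy_i)(dy_i)}.$$
\item[(iv)] If $f$ has rational coefficients, then $K_n(f)$ is a rational function of $q,t,a,b,c,d$ that is unchanged when all six are inverted.
\end{enumerate}

Introduce the alphabets $\delta(a)=(a-t/a)/(1-t)$ and
$$\mathsf Y_\mu=-\delta(\sigma)+\sum_{l\geq1}\big((q^{\mu_l}-1)t^{-l}\sigma+(q^{-\mu_l}-1)t^l\sigma^{-1}\big).$$
If $\sigma=at^n$, the point in (i) satisfies $\sum_i(x_i+x_i^{-1})=\delta(a)+\mathsf Y_\mu$. For $n\geq|\lambda|$, write
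$$\bar P_\lambda(x;a)=F_\lambda\Big[\sum_i(x_i+x_i^{-1})-\delta(a);\,at^n\Big].$$
The symmetric function $F_\lambda[\,\cdot\,;\sigma]$ is characterized by having top degree part $P_\lambda$ and vanishing at $\mathsf Y_\mu$ for $|\mu|<|\lambda|$. Hence it does not depend on $n$. It is a Laurent polynomial in $\sigma$, and its expansion in the $P_\mu$ is unitriangular for inclusion. Given $f$, expand
\begin{equation}\label{fe}f[\mathsf Y+\delta(a)]=\sum_\lambda f_\lambda F_\lambda[\mathsf Y;aT]\end{equation}
and let $K(f;T)$ be the sum of $f_\lambda$ times the right-hand side of \eqref{kad}. This is the virtual Koornwinder integral of \cite{r}. It is rational in $T$ and equals $K_n(f)$ at $T=t^n$, so it is symmetric in $a,b,c,d$.

We say that an alphabet has \emph{type} $(i|k)$ if it has the form
$$x_1+\dots+x_i+\frac{q-1}{1-t}(y_1+\dots+y_k).$$
On such an alphabet, $P_\lambda$ vanishes if $(i+1,k+1)\in\lambda$. Indeed, $P_\mu$ vanishes on the second summand unless $\mu_1\leq k$, and in that case $P_{\lambda/\mu}(x_1,\dots,x_i)=0$.

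\begin{lemma}\label{vl}
Let $a,b,c,d$ be generic and $Tab/t=t^iq^{-k}$, where $i,k\geq0$. If $f[\mathsf U+\delta(a)+\delta(b)]=0$ for all $\mathsf U$ of type $(2i|2k)$, then $K(f;T)=0$.
\end{lemma}

\begin{proof}
By \eqref{kad}, only partitions $\lambda$ not containing $(i+1,k+1)$ contribute. Since $\sigma=aT$ is generic, $f_\lambda$ is a combination of the values $f[\mathsf Y_\mu+\delta(a)]$ with $\mu\subseteq\lambda$. For such $\mu$,
$$\frac{t/b-\sigma}{1-t}+\sum_l(q^{\mu_l}-1)t^{-l}\sigma=\sum_{l=1}^i\sigma q^{\mu_l}t^{-l}+\frac{q-1}{1-t}\sum_{m=1}^k\sigma q^{m-1}t^{-\max(\mu'_m,i)}$$
has type $(i|k)$. So does the alphabet obtained by inverting all letters, including $q$ and $t$. The sum of the two is $\mathsf Y_\mu-\delta(b)$, so $f[\mathsf Y_\mu+\delta(a)]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{op}]
Let $f[\mathsf X]=P_{\kappa^2}[\mathsf X+1]$, and let $\phi(T)=K(f;T)$ with the parameters \eqref{bp}. By \eqref{ct}, it suffices to prove that
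\begin{equation}\label{phi}\phi(T)=s_{\kappa^2}\prod_i\frac{(T^2t^{2-2i})_{\kappa_i}}{(qT^2t^{1-2i})_{\kappa_i}}.\end{equation}
By (iii) and \eqref{sym}, $\phi(0)=s_{\kappa^2}$. By (iv), $\phi$ is then also regular at infinity.

Take $a=t$, so that $1+\delta(a)=0$. Then \eqref{fe} is the expansion of $P_{\kappa^2}[\mathsf Y]$ and involves only $\lambda\subseteq\kappa^2$. Negating $\sigma$ and all letters multiplies $F_\lambda$ by $(-1)^{|\lambda|}$, so $\phi$ is even. The last quotient in \eqref{kad} becomes
$$\prod_l\frac{(T^2t^{2-2l})_{2\lambda_l}}{(qT^2t^{-l})_{\lambda_l}}.$$
The denominator factor with $l=2i$ divides the numerator factor with $l=i+1$, and the one with $l=2i-1$ divides $(qT^2t^{1-2i})_{\kappa_i}$. Thus $\phi$ is a polynomial in $T^2$ of degree at most $|\kappa|$, divided by the denominator in \eqref{phi}. It remains to find a zero with $T^2=t^{2i-2}q^{1-j}$ for each $(i,j)\in\kappa$.

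We let all five parameters vary near the base point
$$(a,b,c,d,T)=\begin{cases}(t,\,-1,\,q^{1/2},\,-q^{1/2},\,-t^{i-1}q^{-k}),&j=2k+1,\\(t,\,q^{1/2},\,-q^{1/2},\,-1,\,t^{i-1}q^{-k-1/2}),&j=2k+2.\end{cases}$$
Put $k'=j-2-k$. At the base point, the functions
$$\varepsilon=1-Tabq^kt^{-i},\qquad\varepsilon'=1-Tcdq^{k'}t^{1-i}$$
both vanish. Note that $\delta(-1)$ has type $(1|0)$ and $\delta(\pm q^{1/2})$ has type $(1|1)$. Hence the value $\mathsf E$ of $1+\delta(a)+\delta(b)$ at the base point has type $(1|j-1-2k)$. The function $P_{\kappa^2}[\mathsf X-\delta(a)-\delta(b)+\mathsf E]$ is a deformation of $f$. As $(2i,j)\in\kappa^2$, Lemma \ref{vl} shows that $K$ annihilates it on the hypersurface $\varepsilon=0$. If $i=1$ or $j=1$, then \eqref{kad} is regular at the base point and we obtain the required zero.

Let $i,j\geq2$. The only denominator factor in \eqref{kad} that can vanish is $D=1-(1-\varepsilon)(1-\varepsilon')$, which comes from the box $(2i-2,j-1)$. A partition containing this box also contains $(i,k+1)$, which gives the numerator factor $\varepsilon$. Therefore
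$$K=J_0+\frac\varepsilon D\,J_1,$$
where the functionals $J_0$ and $J_1$ are regular at the base point. Approaching along $\varepsilon=0$ gives $J_0(f)=0$ at that point. Next, $k'\geq0$, and the base value of $1+\delta(c)+\delta(d)$ has type $(3|j-1-2k')$. We can thus apply Lemma \ref{vl} in the same way to the pair $c,d$ and the integers $i-2$, $k'$. Approaching along $\varepsilon'=0$, where $D=\varepsilon$, gives $J_0(f)+J_1(f)=0$. Finally, if only $T$ varies, then $\varepsilon/D\to1/2$, so $\phi(T)\to J_0(f)+J_1(f)/2=0$.
\end{proof}

\section{Proof of the first limit}\label{fs}

In this section we prove Theorem \ref{nt}. Both quivers will be compared with the following chains. Let $y^{(m)}=x=(x_1,\dots,x_m)$. For $k=m-2,m-4,\dots$, ending with $1$ or $2$, let $y^{(k)}$ be $k$ variables with product $\omega_k$. Let $R_m$ consist of all weights $y_i^{(k)}/y_j^{(k+2)}$, let $\g_m$ be the adjoint representation of $\prod_{k<m}\SU(k)$, taken over the same $k$, and define
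$$\Psi_m(x;\omega)=\int_{\omega_{m-2}}\int_{\omega_{m-4}}\dotsm\frac{(tR_m)}{(t\g_m)(R_m)}.$$
By \eqref{cau} and \eqref{nor}, integration over one set of $k$ variables is given by
\begin{equation}\label{step}
\int_\omega\frac{P_\lambda(y^{-1})}{(t\g)}\prod_{i,l}\frac{(ty_i/x_l)}{(y_i/x_l)}=\frac1{\gamma_0}\sum_{j\geq-\lambda_k}\omega^j\prod_{i=1}^k\gamma(\lambda_i+j,k+1-i)\,P_{\lambda+(j^k)}(x^{-1}).
\end{equation}
Iterating this, and writing $\nu^2=(\nu_1,\nu_1,\dots,\nu_r,\nu_r)$, we get
\begin{align}
\Psi_{2r}&=\gamma_0^{1-r}\sum_{\nu_1\geq\dots\geq\nu_r=0}\ \prod_{1\leq i<k\leq r}\gamma^-_{ik}\gamma^0_{ik}\prod_{i=1}^{r-1}\omega_{2i}^{\nu_i-\nu_{i+1}}\,P_{\nu^2}(x^{-1}),\label{pe}\\
\Psi_{2r+1}&=\gamma_0^{-r}\sum_{\nu_0\geq\dots\geq\nu_r=0}\ \prod_{k=1}^r\gamma^-_{0k}\prod_{1\leq i<k\leq r}\gamma^-_{ik}\gamma^0_{ik}\prod_{i=1}^r\omega_{2i-1}^{\nu_{i-1}-\nu_i}\,P_{(\nu_0,\nu^2)}(x^{-1}).\label{po}
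\end{align}

The lower ends of the two quivers arise from these chains through the same modification. This is in the spirit of their description by punctured spheres \cite{nx}. For $x=(x_1,\dots,x_{2n+2})$, let
$$\cS_n(x;z)=\int_{\Symp(2n)}\frac1{(t\g)}\prod_{i,l}\frac{(tzy_i^\pm/x_l)}{(zy_i^\pm/x_l)}.$$

\begin{lemma}\label{fl}
Multiply the terms of \eqref{pe} and \eqref{po} by $\Phi_n(\nu)$. Then $\Psi_{2n+2}$, evaluated at $\omega_{2i}=z^{2i}$, becomes $\cS_n(x;z)$. Moreover $\Psi_{2n+1}$, evaluated at $\omega_{2i-1}=v^{n+1-i}x_1\dotsm x_{2n+1}$, becomes $\prod_{i<j}(tvx_ix_j)/(vx_ix_j)$.
\end{lemma}

\begin{proof}
By \eqref{cau} and \eqref{rv}, the coefficient of $P_{\nu^2}(x^{-1})$ in $\cS_n$ is $z^{2|\nu|}\beta_\nu\prod_{i\leq n}\gamma^0_{i,n+1}$. Inserting \eqref{bet} gives the first statement. For the second, use \eqref{lit} and \eqref{bet} with $\kappa_i=\nu_0-\nu_{n+1-i}$, noting that $P_{\kappa^2}(x)=(x_1\dotsm x_{2n+1})^{\nu_0}P_{(\nu_0,\nu^2)}(x^{-1})$.
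\end{proof}

\begin{proof}[Proof of Theorem \ref{nt}]
If $r=n$, expand $\cN^C$ by \eqref{sym} and \eqref{rv}, and $\cN^B$ by \eqref{lit} and Proposition \ref{op}. The two series agree termwise.

Let $r>n$. We absorb the bifundamental fugacities by rescaling the variables at all nodes but the last. By Lemma \ref{fl}, integration over these nodes in $\cN^B$ gives \eqref{po} with the extra factor $\Phi_n(\nu)$ and with $\omega_{2i-1}=w_i$. On $\SO(2r+1)$ we have $P_{(\nu_0,\nu^2)}=P_{\kappa^2}$, where $\kappa_i=\nu_0-\nu_{r+1-i}$. By Proposition \ref{op}, the last integral contributes $s_{\kappa^2}\prod_k\gamma^0_{0k}$, and we obtain \eqref{ser}.

For $\cN^C$ we get \eqref{pe} with the factor $\Phi_n(\nu)$ and with
\begin{equation}\label{cw}w_i=u_r^{r+1-i}\omega_{2i-2},\qquad\omega_0=1.\end{equation}
On $\SU(2r)$, $P_{\nu^2}(x^{-1})=P_{\kappa^2}(x)$ for every choice of $\nu_0\geq\nu_1$. By \eqref{sym} and \eqref{nor}, the last integral contributes
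$$\sum_{\nu_0\geq\nu_1}u_r^{|\kappa|}s_{\kappa^2}\,\gamma_0^{-1}\prod_{k=1}^r\gamma^-_{0k}\gamma^0_{0k},$$
which again gives \eqref{ser}.
\end{proof}

\section{Inversion of the base}\label{is}

We now study the moments of the weights $1/(R)$, one node at a time, by Aomoto's method of integrating exact differences \cite{a}. Test functions are Laurent polynomials over $\mathbb C(q)$, invariant under the relevant Weyl group.

\begin{lemma}\label{ul}
Let $m\geq2$, $Z=z_1\dotsm z_{m-2}$ and $|z_k|<|X|^{1/m}<1$. For a test function $f(x_1,\dots,x_m)$,
$$L_X(f):=\int_X\frac{f(x)}{\prod_{i\leq j}(x_ix_j)\prod_{i,k}(z_k/x_i)}=\frac{(qXZ)}{(X^2)\prod_{k\leq l}(z_kz_l)}\,\langle f\rangle,$$
where $\langle1\rangle=1$ and $\langle f\rangle$ is a symmetric polynomial in $z$ with coefficients in $\mathbb C(q,X,Z)$. Their denominators are products of polynomials in $X$ and polynomials in $XZ$. Moreover, $\langle f^*\rangle=\langle f\rangle^*$.
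\end{lemma}

\begin{proof}
We may take the $z_k$ small. Let $T_i$ be the shift $x_i\mapsto qx_i$ and put
$$A_i=\frac{[1-qx_i^2]\prod_j[1-x_ix_j]}{\prod_{j\neq i}[1-x_i/x_j]},\qquad B_i=\frac{\prod_k[1-z_k/x_i]}{\prod_{j\neq i}[1-x_j/x_i]},$$
where square brackets are ordinary brackets. The full weight $\Delta$ of $L_X$ satisfies $T_i(B_i\Delta)=A_i\Delta$, and $B_i\Delta$ has no poles at $x_i=x_j$. Let $g_1$ be a Laurent polynomial symmetric in $x_2,\dots,x_m$, and let $g_i$ be obtained from it by interchanging $x_1$ and $x_i$. Moving the contour gives
\begin{equation}\label{ward}L_X\Big(\sum_iA_ig_i\Big)=L_{qX}\Big(\sum_iB_iT_i^{-1}g_i\Big).\end{equation}

We first compute $L_X(1)$. Define $\eta$ and $h$ by
$$\prod_j\frac{1-yx_j}{1-y/x_j}=1+\eta y+hy^2+\dotsb,$$
so that $\eta=\sum_j[x_j^{-1}-x_j]$. By the residue theorem, when $x_1\dotsm x_m=X$,
\begin{gather*}
\sum A_i=1-X^2+qX^2[\eta^2-h],\qquad\sum A_i/x_i=[1-qX^2]\eta,\\
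\sum A_i/x_i^2=h-q+qX^2,
\end{gather*}
while the corresponding sums for $B_i$ are $1$, $0$ and $-Z/X$. Let $\rho=L_{qX}(1)/L_X(1)$. Taking $g_i=1+qX^2/x_i^2$ and $g_i=\eta/x_i$ in \eqref{ward} gives, respectively,
\begin{align*}
[1-X^2][1-q^2X^2]+qX^2L_X(\eta^2)/L_X(1)&=[1-q^2XZ]\rho,\\
[1-qX^2]L_X(\eta^2)/L_X(1)&=[q-1][1-Z/X]\rho.
\end{align*}
Solving for $\rho$, we find
$$\rho=\frac{[1-X^2][1-qX^2]}{1-qXZ}.$$
By the case $t=0$ of \eqref{step}, $\int_XP_\lambda(x)/\prod(z_k/x_i)=X^{\lambda_m}P_{\lambda-(\lambda_m^m)}(z)$. Hence, as a series in $z$, $L_X(1)$ is regular at $X=0$, with value $1/\prod_{k\leq l}(z_kz_l)$. Together with $\rho$, this determines $L_X(1)$ as claimed.

Next we show that \eqref{ward} determines all moments. Let $\mathcal P_d$ be the space of symmetric polynomials of degree at most $d$ in each variable. It is spanned by products of $d$ of the elementary symmetric polynomials $e_0,\dots,e_m$. Since $e_m=X$ on the torus, it suffices to pass from $\mathcal P_d$ to $\mathcal P_{d+1}$. We have
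$$B_i=\frac{x_i\prod_k[x_i-z_k]}{\prod_{j\neq i}[x_i-x_j]}.$$
Counting degrees, the sum on the right of \eqref{ward} lies in $\mathcal P_d$ in the two cases
$$g_i=f/x_i,\quad f\in\mathcal P_{d+1};\qquad g_i=f\prod_{j\neq i}[x_j-y],\quad f\in\mathcal P_d.$$
The first case determines $L_X$ on $\eta\mathcal P_{d+1}$. In the second case, Lagrange interpolation gives
$$\sum_iA_ig_i=\frac{Xf}y\Big([1-qy^2]\prod_j[1-yx_j]-[1+qX^2\eta y-qX^2y^2]\prod_j[1-y/x_j]\Big).$$
The term with $\eta$ is covered by the first case. Extracting coefficients in $y$, we obtain the values of $L_X$ on
$$\big[Xe_j-qXe_{j-2}-e_{m-j}+qX^2e_{m+2-j}\big]f,\qquad1\leq j\leq m-1.$$
This is a linear system for $L_X(e_1f),\dots,L_X(e_{m-1}f)$. Its determinant is a polynomial in $q$ and $X$, equal to $\pm1$ at $X=0$. By induction, $\langle f\rangle$ has the stated form.

Finally, on the two tori in \eqref{ward} we have, respectively,
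$$A_i^*=\frac{A_i}{qX^2x_i^2},\qquad B_i^*=-\frac{qXB_i}{Zx_i^2},$$
and $\rho^*=-Z\rho/X^3$. Write \eqref{ward} as $\langle\sum A_ig_i\rangle_X=\rho\,\langle\sum B_iT_i^{-1}g_i\rangle_{qX}$ and apply the star. The result is the same relation for the functional $f\mapsto\langle f^*\rangle^*$, with $g_i$ replaced by $g_i^*/x_i^2$. As these relations determine the moments, the two functionals agree.
\end{proof}

\begin{lemma}\label{ol}
Let $Z=z_1\dotsm z_{2r-1}$ and $|z_k|<1$. For a test function $f$,
$$\int_{\SO(2r+1)}\frac{f(x)}{\prod_k(z_k)\prod_{i,k}(z_kx_i^\pm)}=\frac{(qZ)}{\prod_{k\leq l}(z_kz_l)}\,\langle f\rangle,$$
where $\langle1\rangle=1$, $\langle f\rangle$ is a symmetric polynomial in $z$ over $\mathbb C(q,Z)$, and $\langle f^*\rangle=\langle f\rangle^*$.
\end{lemma}

\begin{proof}
Gustafson's integral \cite{g2} reads
$$\int_{\Symp(2r)}\frac1{\prod_{i,k}(a_kx_i^\pm)}=\frac{(A)}{\prod_{k<l}(a_ka_l)},\qquad A=a_1\dotsm a_{2r+2}.$$
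Up to the factor $\prod_k(z_k)$, our weight is the case $a=(z,-1,q^{1/2},-q^{1/2})$, which gives $\langle1\rangle=1$. We treat the moments for general $a$. Let $\xi=x+1/x$ and
$$H_d(x)=\frac{[qx+1/x]^d\prod_k[1-a_kx]}{x^{r+1}[x-1/x]},\qquad h_d(\xi)=H_d(x)+H_d(1/x).$$
Then $h_d$ is a polynomial of degree $r+d$ with leading coefficient $Aq^d-1$. The full weight times $H_d(x_i)/\prod_{j\neq i}[\xi_i-\xi_j]$ is regular for $1\leq|x_i|\leq|q|^{-1}$ and changes sign under $x_i\mapsto1/qx_i$. Hence its integral over $x_i$ vanishes. It follows that
$$\sum_i\frac{h_d(\xi_i)\,S_\mu(\xi_1,\dots,\widehat{\xi_i},\dots,\xi_r)}{\prod_{j\neq i}[\xi_i-\xi_j]}$$
has mean zero, where $S_\mu$ is a Schur polynomial. For $d+1\geq\mu_1$, this sum equals $[Aq^d-1]S_{(d+1,\mu)}(\xi)$ plus terms of lower degree. So these relations determine the moments and give them the stated form. They are preserved by the star, since $h_d^*=-h_d/Aq^d$.
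\end{proof}

Let
$$\cZ=\prod_{j=1}^r\frac{(qX_{j-1}X_j)}{(X_j^2)},\qquad X_0=1.$$
Let $\cA$ be the ring of rational functions of $X_1,\dots,X_r$ over $\mathbb C(q)$ whose denominator factors each depend on a single $X_j$ or a single product $X_{j-1}X_j$. It is stable under $q$-shifts and under the star. Substituting monomials of positive degree for the $X_j$ is well defined on $\cA$, and commutes with the star and with Laurent expansion at the origin.

\begin{proposition}\label{ip}
In each of the following cases, $\int f/(R)=\cZ\langle f\rangle$ for all test functions $f$, where $\langle f\rangle$ is rational and $\langle f^*\rangle=\langle f\rangle^*$. In the first two cases, $\langle f\rangle\in\cA$.
\begin{enumerate}
\item[(a)] $R$ consists of $R_{2r}$ and the weights $x_ix_j$, $i\leq j$. We integrate over all nodes, with $\omega_{2j}=X_j$ and $x_1\dotsm x_{2r}=X_r$.
\item[(b)] $R=R_{2r+1}$. We integrate over all nodes, with $\omega_{2r+1-2j}=X_j$ and $x\in\SO(2r+1)$.
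\item[(c)] $r=n+1$ and $R$ consists of the weights $zy_i^\pm/x_l$ and $x_ix_j$, $i\leq j$. We integrate over $y\in\Symp(2n)$ and $x_1\dotsm x_{2r}=X_r$, and put $X_j=z^{2j}$ for $j\leq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integrate from the largest node downwards, using Lemmas \ref{ul} and \ref{ol}. Each step produces the factor $1/\prod_{k\leq l}(z_kz_l)$ needed for the next. In case (c), we are left with an integral against $1/(z^2\g)$ over $\Symp(2n)$. This is a Koornwinder integral, so \eqref{ct} and fact (iv) of \S\ref{os} apply.
\end{proof}

\section{Proof of the Macdonald limit}\label{ps}

Put $\tau=qt$. As power series in $t$,
\begin{equation}\label{star}
\left[\frac{(tR)}{(t\g)}\right]^*=\frac{(\tau\g)}{(\tau R^*)},
\end{equation}
because $\log(tz)=-\sum_{k\geq1}t^kz^k/(k[1-q^k])$ and $\g^*=\g$. The coefficients are test functions. Let $\widetilde\Psi_m$ and $\widetilde\cS_n$ be defined like $\Psi_m$ and $\cS_n$, but with $(tR)/(t\g)$ replaced by the right-hand side of \eqref{star}.

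We will shift and specialize the variables $\omega_k$ in such integrals, and must explain what this means. Consider the integral of a test function against $1/(R_m)$ over all nodes but the last. We compute it using the case $t=0$ of \eqref{step}. By the Pieri rule, multiplication by a fixed test function changes each part of $\lambda$ by a bounded amount. Hence the exponents $j$ in \eqref{step} are bounded below. The result is a Laurent series in $\omega$ with poles of finite order, whose coefficients are Laurent polynomials in $x$. All operations below are performed on these series, one power of $t$ at a time.

\begin{lemma}\label{rl}
If $x_1\dotsm x_{2r}=1$, then
$$\Psi_{2r}(x^{-1};\omega_2,\dots,\omega_{2r-2})=\Psi_{2r}(x;\omega_{2r-2},\dots,\omega_2),$$
and the same holds for $\widetilde\Psi_{2r}$.
\end{lemma}

\begin{proof}
For $\Psi_{2r}$, replace $\nu_i$ by $\nu_1-\nu_{r+1-i}$ in \eqref{pe}.

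For $\widetilde\Psi_{2r}$ we use \cite[Theorem 3.1]{rr}, in the form given in \cite[\S5]{rr}. It states that if $|y_j|=1$, $y_1\dotsm y_{2m}=1$, $|a|,|b|<1$ and $|pq|<|ab|$, then the integral
$$\oint\frac{\prod_{i=1}^m\prod_{j=1}^{2m}\Gamma(ax_iy_j)\Gamma(b/x_iy_j)}{\prod_{i\neq j}\Gamma(x_i/x_j)\Gamma(abx_i/x_j)}\,|dx|$$
over the torus of $\SU(m)$ is symmetric in $a$ and $b$. Let $p\to0$, with $ab=\tau=s^2$. After rescaling, we find that for $|X|=|y_j|=1$ the integral
\begin{equation}\label{qq}\int_X\frac{(\tau\g)}{\prod_{i=1}^m\prod_{j=1}^{2m}(sx_i/y_j)(sy_j/x_i)}\end{equation}
is invariant under $X\mapsto y_1\dotsm y_{2m}/X$.

In $\widetilde\Psi_{2r}$, rescale $y^{(2j)}$ by $s^{r-j}$ and write $\omega_{2j}=\tau^{j(r-j)}\zeta_j$, where $|\zeta_j|=1$ and $\zeta_0=\zeta_r=1$. The node of size $2j$ has $4j$ neighbouring variables, so its integral has the form \eqref{qq}. Thus $\widetilde\Psi_{2r}$ is invariant under $\zeta_j\mapsto\zeta_{j-1}\zeta_{j+1}/\zeta_j$, that is, it is symmetric in the $r$ ratios $\zeta_j/\zeta_{j-1}$. Reversing their order sends $\zeta_j$ to $1/\zeta_{r-j}$. Since the integrand is unchanged when all variables are inverted, the lemma follows for $|\omega_{2j}|=|\tau|^{j(r-j)}$. Both sides are holomorphic near the tori $|\omega_{2j}|=\theta^{2j(r-j)}$, $|\tau|<\theta<1$, so they agree on all of them. It remains to fix $\theta$ and expand in $\tau$.
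\end{proof}

For $H=\cZ h$, where $h$ is a power series in $t$ with rational coefficients, we write $\overline H=\cZ h^*$. Let $T$ be the shift $X_j\mapsto qX_j$, where $1\leq j\leq r-1$. Since
$$\frac{T\cZ}{\cZ}=\frac{[1-X_j^2][1-qX_j^2]}{[1-qX_{j-1}X_j][1-qX_jX_{j+1}]},$$
we have
\begin{equation}\label{bar}\overline{TH}=\frac{qX_{j-1}X_{j+1}}{X_j^2}\,T\overline H.\end{equation}
The multiplier does not change if the sequence $X_j$ is reversed, or is multiplied by a geometric progression.

The factor $\Phi_n(\nu)$ is a power series in $t$ with constant term $1$. Its coefficients are polynomials over $\mathbb C(q)$ in $q^{\nu_i-\nu_{i+1}}$, $1\leq i\leq n-1$. Let $\Phi$ be the operator obtained by replacing $q^{\nu_i-\nu_{i+1}}$ with the shift $\mathsf T_i\colon\omega_{2i}\mapsto q\omega_{2i}$. Let $\widetilde\Phi$ be obtained from $\Phi$ by inverting $q$ in the coefficients and replacing the $\mathsf T_i$ with the commuting operators
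$$\frac{q\,\omega_{2i-2}\,\omega_{2i+2}}{\omega_{2i}^2}\,\mathsf T_i.$$
By \eqref{bar},
\begin{equation}\label{pb}\overline{\Phi H}=\widetilde\Phi\,\overline H\end{equation}
holds both when $X_j=\omega_{2j}$ and when $X_j=u_r^j\omega_{2r-2j}$.

\begin{lemma}\label{tl}
The function $\widetilde\cS_n(x;z)$ is the value of $\widetilde\Phi\widetilde\Psi_{2n+2}$ at $\omega_{2i}=z^{2i}$.
\end{lemma}

\begin{proof}
For a test function $f(x)$, let $I_f(F)=\int_{X_{n+1}}fF/\prod_{i\leq j}(x_ix_j)$. By \eqref{star} and cases (a) and (c) of Proposition \ref{ip},
$$\overline{I_f(\Psi_{2n+2})}=I_{f^*}(\widetilde\Psi_{2n+2}),\qquad\overline{I_f(\cS_n)}=I_{f^*}(\widetilde\cS_n).$$
By Lemma \ref{fl}, $I_f(\cS_n)$ is the value of $\Phi I_f(\Psi_{2n+2})$ at $\omega_{2i}=z^{2i}$. Applying the bar and using \eqref{pb}, we see that every $I_{f^*}$ annihilates the difference of the two functions in the lemma. The coefficient of each power of $z$ in this difference is a symmetric Laurent polynomial in $x$. It is orthogonal to all test functions for every $X_{n+1}$, and is therefore zero.
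\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
By the remark after Theorem \ref{nt}, we may assume $r>n$. Put $X_j=w_{r+1-j}$. We will show that
\begin{equation}\label{goal}\cM^B=\overline{\cN^B},\qquad\cM^C=\overline{\cN^C}.\end{equation}

At $t=0$ we have $\Phi_n=1$. So Lemma \ref{fl} shows that the integral of any test function against $1/(R^B)$ is a specialization of case (b) of Proposition \ref{ip}. By \eqref{star}, this gives the first identity in \eqref{goal}.

Let $\cN_0$ and $\cM_0$ be the two indices of the symplectic quiver with the same $r$ and with $n=0$. They are integrals over $\SU(2r)$ of $\Psi_{2r}$ and $\widetilde\Psi_{2r}$, respectively, with the symmetric tensor contributing the weights $u_r/x_ix_j$. Replace $x$ by $x^{-1}$, apply Lemma \ref{rl} and rescale all variables by $u_r^{1/2}$. This brings both integrals to case (a) of Proposition \ref{ip}, with $X_j=u_r^j\omega_{2r-2j}$. By \eqref{cw}, this is $w_{r+1-j}$. Hence $\cN_0\in\cZ\cA[[t]]$ and $\cM_0=\overline{\cN_0}$.

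By Lemmas \ref{fl} and \ref{tl}, $\cN^C$ and $\cM^C$ are obtained from $\Phi\cN_0$ and $\widetilde\Phi\cM_0$ by specializing the $w_i$ as in \eqref{w}. By \eqref{pb}, $\widetilde\Phi\cM_0=\overline{\Phi\cN_0}$, which gives the second identity in \eqref{goal}.

It now follows from Theorem \ref{nt} that the Taylor coefficients of $\cM^B$ and $\cM^C$ in $\tau$ are the same meromorphic functions of the $w_i$. These coefficients are holomorphic for $0<|u_j|,|v_j|<1$, and both Taylor series converge for $|\tau|<\min_j(|u_j|,|v_j|)$. This proves the theorem for generic $q$, and hence by continuity for all $|q|<1$.
\end{proof}

\end{document}
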